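\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}

\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Noetherian semigroup algebras, maximal orders\\ and a Gauss lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a submonoid of a polycyclic-by-finite group such that
$K[S]$ is Noetherian. We give a short proof of the theorem of Goffa,
Jespers and Okni\'nski that describes when $K[S]$ is a prime maximal
order. The proof rests on a version of Gauss' lemma. It does not use
their invariance hypothesis on the minimal primes of $S$, and it shows
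that this hypothesis holds whenever $S$ is a maximal order.
\end{abstract}

\section{Introduction}

This paper is concerned with deciding, from a monoid $S$, whether its
algebra $K[S]$ over a field $K$ is a prime Noetherian maximal order.
The abelian case goes back to Anderson \cite{and} and Chouinard
\cite{cho}, and the case of polycyclic-by-finite groups is due to
Brown \cite{brown}. For a submonoid $S$ of such a group, Jespers and
Okni\'nski \cite{noeth} showed that $K[S]$ is right Noetherian exactly
when it is left Noetherian, and that $S$ then has a group of quotients
$G$ with normal subgroups $F\subseteq N$ such that
\begin{equation}\label{structure}
\begin{array}{c}
F\subseteq S,\qquad N/F \mbox{ is abelian},\qquad [G:N]<\infty,\\
S\cap N \mbox{ is a finitely generated monoid}.
\end{array}
\end{equation}
For abelian-by-finite $G$ the maximal order problem was treated in
\cite{max,PI}; see also the monograph \cite{book}.

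For general $G$, Goffa, Jespers and Okni\'nski
\cite[Theorem~2.2]{GJO} proved that $K[S]$ is a prime maximal order
precisely when both $S$ and $K[G]$ are maximal orders and $K[G]$ is
prime, under the hypothesis that $P\cap N$ is $G$-invariant for each
minimal prime $P$ of $S$. They left open whether this hypothesis is
redundant. Their proof uses the description of height one primes in
\cite{PI}, the prime ideal theory of rings graded by finite groups,
Chamarie's localization theory \cite{cham}, the Artin--Rees property
and an intersection over subgroups of finite index.

We prove the theorem without these tools and without the invariance
hypothesis. The monoid $S\cap N$ spans a polyhedral cone, whose facets
are permuted by $G$. Each orbit of facets gives a representation of
$G$ by monomial matrices with graded entries, and hence a ``lowest
degree'' function $w$ on $K[G]$. If $S$ is a maximal order, then
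$K[S]$ is defined by the inequalities $w\geq 0$. If moreover $K[G]$ is
prime, then for all nonzero $\alpha,\beta\in K[G]$ some $s\in S$
satisfies $w(\alpha s\beta)=w(\alpha)+w(\beta)$. The theorem then
follows just as one shows that an intersection of discrete valuation
rings is completely integrally closed. As in \cite{GJO}, Brown's
theorem, which is the case $S=G$, is quoted.

Several ingredients have precedents. The description of a normal
affine monoid by its facets is classical \cite[Section~6.1]{BH}, and
Rigal and Zadunaisky \cite{RZ} used it to show that twisted algebras
of such monoids are maximal orders. Monomial matrices over a subgroup
$H$, and the idea of passing primeness from $K[G]$ to $K[H]$, occur in
the proof of \cite[Theorem~1.1]{PI}, where they come from the structure
theory of the quotients $S/P$. Here the matrices are written down
directly, on all of $G$. The fact behind Lemma~\ref{cone}(1), that
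conjugates of elements of $S$ have powers in $S$, is from \cite{poly}.
The reduction to elements of $K[G]$ in the final proof is the one used
in \cite{GJO}. All of this is proved below in the form needed.

\section{Facets, monomial matrices and maximal orders}

Throughout, $S$ is a submonoid of a polycyclic-by-finite group, $K[S]$
is Noetherian, $G=SS^{-1}=S^{-1}S$, and $F,N$ are as in
(\ref{structure}). Put $A=S\cap N$ and $m=[G:N]$. A submonoid of a
finite group is a subgroup, so $G=SN$. Also $N=AA^{-1}$, because
$st^{-1}=(st^{m-1})(t^{m})^{-1}$.

A prime Noetherian ring $R$, with classical quotient ring $Q_{cl}(R)$,
is a \emph{maximal order} if, for every nonzero ideal $I$ and every
$q\in Q_{cl}(R)$, each of the inclusions $qI\subseteq I$ and
$Iq\subseteq I$ forces $q\in R$. The same definition applies to $S$,
with nonempty ideals of $S$ and elements $q\in G$ (see
\cite[Section~3.6]{book}). We write $\Delta^{+}(H)$ for the
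characteristic subgroup of a group $H$ formed by the torsion elements
with finitely many conjugates. It is finite if $H$ is
polycyclic-by-finite. Connell's theorem \cite{con} states that $K[H]$
is prime if and only if $\Delta^{+}(H)=\{1\}$.

The ring $K[G]$ is Noetherian, being the localization of $K[S]$ at $S$.
We use this through the following standard observation:
\begin{equation}\label{acc}
\mbox{if $L$ is a right ideal of $K[G]$, $g\in G$ and
$gL\subseteq L$, then $gL=L$.}
\end{equation}
Indeed, the chain $L\subseteq g^{-1}L\subseteq g^{-2}L\subseteq\cdots$
stabilizes. In particular, if $I$ is an ideal of $K[S]$, then $IK[G]$
is a two-sided ideal of $K[G]$. By symmetry, so is $K[G]I$.

Let $\overline{n}$ denote the image of $n\in N$ in
$(N/F)\otimes\mathbb{R}$, and let $a_{1},\ldots,a_{r}$ generate $A$.
The $\overline{a_{i}}$ span a rational polyhedral cone $C$ of full
dimension. Each facet of $C$ has a primitive integral linear form that
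vanishes on it and is nonnegative on $C$. Let $X$ be the finite,
possibly empty, set of these forms, viewed as homomorphisms
$N\rightarrow\mathbb{Z}$. Then $\overline{n}\in C$ if and only if
$u(n)\geq 0$ for all $u\in X$. Also $u(a_{1}\cdots a_{r})>0$ for all
$u\in X$.

\begin{lemma}\label{cone}
\begin{enumerate}
\item[(1)] The rule $(gu)(n)=u(g^{-1}ng)$ defines an action of $G$ on
$X$, in which $N$ acts trivially.
\item[(2)] For each $v\in X$ there is $d\in A$ with $v(d)=0$ and
$u(d)>0$ for all $u\in X\setminus\{v\}$.
\item[(3)] There is $z\in A$ such that $A$ contains every $n\in N$
that satisfies $u(n)\geq u(z)$ for all $u\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $s\in S$ and $a\in A$. The ascending chain condition on right
ideals gives $a^{k}s\in a^{j}sS$ for some $j<k$, that is,
$s^{-1}a^{k-j}s\in A$. Hence conjugation by $s$ maps $C$ into $C$.
Since $G=SN$ and $N/F$ is abelian, the same holds for every element of
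$G$. So $G$ preserves $C$ and permutes $X$.

(2) Take the product of those $a_{i}$ on which $v$ vanishes. Their
images span the facet of $v$, on which no other $u\in X$ vanishes
identically.

(3) Suppose $\overline{n}=\sum\lambda_{i}\overline{a_{i}}$ with all
$\lambda_{i}\geq 0$. Then $n=b\prod a_{i}^{\lfloor\lambda_{i}\rfloor}$,
where $\overline{b}$ lies in the bounded set
$\sum[0,1]\overline{a_{i}}$. All such $b$ lie in finitely many cosets
of $F$. Since $F\subseteq A$ and $N/F$ is the group of quotients of
the abelian monoid $A/F$, a single $z\in A$ satisfies $zb\in A$ for
all of them. Thus $zn\in A$ whenever $\overline{n}\in C$. Apply this
to $z^{-1}n$.
\end{proof}

We now attach matrices to a $G$-orbit $O\subseteq X$. Fix $v\in O$,
with stabilizer $G_{v}\supseteq N$. The subgroup $N/\ker v$ is central
in $G_{v}/\ker v$ and its index divides $m$. By the transfer
\cite[10.1.3]{rob}, the $m$-th power map of $G_{v}/\ker v$ is a
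homomorphism into $N/\ker v$. Hence
$$\varphi:G_{v}\longrightarrow{\textstyle\frac{1}{m}}\mathbb{Z},\qquad
\varphi(g)=v(g^{m})/m,$$
is a homomorphism that extends $v$ and is nonnegative on
$S\cap G_{v}$.

Let $u\in O$. As $G=SN$, we can choose $y\in S$ with $yu=v$. Among the
elements $s\in S$ with $sv=u$, let $t_{u}$ be one for which the number
$\varphi(ys)\in\frac{1}{m}\mathbb{Z}_{\geq 0}$ is least. Then
\begin{equation}\label{least}
\varphi(t_{u}^{-1}s)=\varphi(ys)-\varphi(yt_{u})\geq 0
\quad\mbox{for all $s\in S$ with $sv=u$.}
\end{equation}

For $g\in G$, let $\rho(g)$ be the $O\times O$ matrix whose only
nonzero entry in column $u$ is $t_{gu}^{-1}gt_{u}\in G_{v}$, placed in
row $gu$. This is the usual induced representation, and it extends to
an algebra homomorphism $\rho:K[G]\rightarrow M_{|O|}(K[G_{v}])$. We
grade $K[G_{v}]$ by $\varphi$ and grade matrices entrywise. The degree
of the entry in column $u$ of $\rho(g)$ is
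$$c(g,u)=\varphi(t_{gu}^{-1}gt_{u}).$$
For $\alpha\in K[G]$, with support $\supp(\alpha)$, put
$$w_{O}(\alpha)=\min\{c(g,u)\mid g\in\supp(\alpha),\ u\in O\},
\qquad w_{O}(0)=\infty.$$
Distinct elements of $G$ never give the same nonzero entry in the same
position. So $w_{O}(\alpha)$ is the lowest degree that occurs in
$\rho(\alpha)$, and $w_{O}(\alpha\beta)\geq
w_{O}(\alpha)+w_{O}(\beta)$.

Doing this for every orbit defines $c$ on $G\times X$. For $g,h\in G$,
$n\in N$, $s\in S$ and $u\in X$ we have
\begin{equation}\label{cocycle}
c(gh,u)=c(g,hu)+c(h,u),\qquad c(n,u)=u(n),\qquad c(s,u)\geq 0.
\end{equation}
The two equalities follow from the definitions, and the inequality is
(\ref{least}) applied to $st_{u}$.

\begin{proposition}\label{halfspaces}
If $S$ is a maximal order, then
$$S=\{g\in G\mid c(g,u)\geq 0\mbox{ for all }u\in X\}.$$
Hence an element $\alpha\in K[G]$ lies in $K[S]$ if and only if
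$w_{O}(\alpha)\geq 0$ for every orbit $O$.
\end{proposition}
\begin{proof}
Let $S'$ be the set on the right, so that $S\subseteq S'$. Choose a
transversal $T\subseteq S$ for $N$ in $G$, an element $z$ as in
Lemma~\ref{cone}(3), and a number $M$ with $M\geq c(t,u)+u(z)$ for all
$t\in T$ and $u\in X$. The set
$$J=\{g\in G\mid c(g,u)\geq M\mbox{ for all }u\in X\}$$
contains a power of $a_{1}\cdots a_{r}$, and $S'JS'\subseteq J$ by
(\ref{cocycle}). If $tn\in J$, with $t\in T$ and $n\in N$, then
$u(n)=c(tn,u)-c(t,u)\geq u(z)$ for all $u$. So $n\in A$ and $tn\in S$.
Thus $J$ is a nonempty ideal of $S$ with $S'J\subseteq J$, and
therefore $S'\subseteq S$.
\end{proof}

The next proposition is the Gauss lemma. The idea is to find an
element of $S$ whose matrix has a single nonzero entry in degree zero,
in a prescribed position.

\begin{proposition}\label{gauss}
Let $S$ be a maximal order, $O$ an orbit in $X$, and $\alpha,\beta$
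nonzero elements of $K[G]$. Assume that $\Delta^{+}(G)=\{1\}$ or that
$\alpha,\beta\in G$. Then there is $s\in S$ with
$$w_{O}(\alpha s\beta)=w_{O}(\alpha)+w_{O}(\beta).$$
\end{proposition}
\begin{proof}
Let $v,\varphi,\rho$ be attached to $O$ as above, and put
$H=\ker\varphi$. Choose a nonzero entry $a$, in position
$(u_{1},u_{2})$, of the lowest homogeneous component of
$\rho(\alpha)$. Likewise choose a nonzero entry $b$, in position
$(u_{3},u_{4})$, of the lowest component of $\rho(\beta)$.

First, $axb\neq 0$ for some $x\in H$. If $\alpha,\beta\in G$, take
$x=1$. Otherwise note that $\Delta^{+}(H)$ is a finite normal subgroup
of $G_{v}$, which has finite index in $G$. So
$\Delta^{+}(H)\subseteq\Delta^{+}(G)=\{1\}$, and $K[H]$ is prime by
Connell's theorem. Since $a$ and $b$ are homogeneous, $a\in gK[H]$ and
$b\in K[H]h$ for some $g,h\in G_{v}$. Hence $x$ exists.

Next, let $d\in H$ be the element given by Lemma~\ref{cone}(2). Apply
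(\ref{acc}) to $d^{j}$ and $L=\sum_{k\geq 0}d^{k}bK[G]$. This gives
$b\in\sum_{k\geq j}d^{k}bK[G]$ for every $j\geq 0$. As $axb\neq 0$, it
follows that
\begin{equation}\label{nonzero}
axd^{k}b\neq 0\quad\mbox{for arbitrarily large $k$.}
\end{equation}

Now put $s=t_{u_{2}}xd^{k}t_{u_{3}}^{-1}$. The matrix $\rho(s)$ has
the entry $xd^{k}$ in position $(u_{2},u_{3})$, so $c(s,u_{3})=0$. For
any other $u\in X$, the form $u'=t_{u_{3}}^{-1}u$ differs from $v$, so
$u'(d)>0$. By (\ref{cocycle}),
$$c(s,u)=c(t_{u_{2}}x,u')+k\,u'(d)+c(t_{u_{3}}^{-1},u),$$
which is positive for large $k$. Fix such a $k$ that also satisfies
(\ref{nonzero}). Then $s\in S$ by Proposition~\ref{halfspaces}.
Moreover, the lowest component of $\rho(s)$ has degree zero, and its
only nonzero entry is $xd^{k}$. Hence the component of degree
$w_{O}(\alpha)+w_{O}(\beta)$ of $\rho(\alpha)\rho(s)\rho(\beta)$ has
the entry $axd^{k}b\neq 0$ in position $(u_{1},u_{4})$, and no lower
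degree occurs.
\end{proof}

To state the main result, call $G$ \emph{dihedral-free} if none of its
infinite dihedral subgroups has a normalizer of finite index. Brown's
theorem \cite{brown} states that the group algebra of a
polycyclic-by-finite group $G$ is a prime maximal order if and only if
$G$ is dihedral-free and $\Delta^{+}(G)=\{1\}$.

\begin{theorem}\label{main}
Let $K$ be a field, and let $S$ be a submonoid of a
polycyclic-by-finite group with $K[S]$ Noetherian. Put $G=SS^{-1}$.
The following are equivalent.
\begin{enumerate}
\item[(1)] $K[S]$ is a prime maximal order.
\item[(2)] $S$ is a maximal order in $G$, $\Delta^{+}(G)=\{1\}$ and
$G$ is dihedral-free.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2). By Brown's theorem, $K[G]$ is a prime maximal order. If
$I,I'$ are nonzero ideals of $K[S]$, then $I'K[G]$ is a nonzero ideal
of $K[G]$, so $II'\neq 0$. Thus $K[S]$ is prime, and it has the same
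classical quotient ring as its localization $K[G]$.

Let $I$ be a nonzero ideal of $K[S]$, and let
$0\neq q\in Q_{cl}(K[S])$ satisfy $qI\subseteq I$. Then
$qIK[G]\subseteq IK[G]$, whence $q\in K[G]$. Let $O$ be an orbit in
$X$. On $I\setminus\{0\}$ the function $w_{O}$ takes values in
$\frac{1}{m}\mathbb{Z}_{\geq 0}$, so it attains its minimum at some
$\beta$. Proposition~\ref{gauss} gives $s\in S$ with
$$w_{O}(q)+w_{O}(\beta)=w_{O}(qs\beta)\geq w_{O}(\beta),$$
where the inequality holds because $qs\beta\in I$. So $w_{O}(q)\geq 0$
for every $O$, and $q\in K[S]$ by Proposition~\ref{halfspaces}. If
instead $Iq\subseteq I$, use $K[G]I$ and $\beta sq$. This proves (1).

The converse is routine. Assume (1). If $J$ is a nonempty ideal of
$S$ and $g\in G$ satisfies $gJ\subseteq J$, then
$gK[J]\subseteq K[J]$, so $g\in K[S]\cap G=S$. Together with the
symmetric statement, this shows that $S$ is a maximal order. Every
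nonzero ideal $I$ of $K[G]$ has a nonzero intersection $I_{0}$ with
$K[S]$, so $K[G]$ is prime. Suppose $qI\subseteq I$, with
$q\in Q_{cl}(K[G])$. Since $I_{0}$ is a finitely generated right ideal
of $K[S]$, some $s\in S$ satisfies $sqI_{0}\subseteq I\cap K[S]=I_{0}$.
Then $sq\in K[S]$ and $q\in K[G]$. By symmetry $K[G]$ is a maximal
order, and Brown's theorem gives (2).
\end{proof}

Theorem~\ref{main} is \cite[Theorem~2.2]{GJO} with the invariance
hypothesis removed. We finish by showing that this hypothesis is
automatic for maximal orders $S$. It is therefore both redundant and,
by Theorem~\ref{main}, necessary for $K[S]$ to be a prime maximal
order. This answers the two questions at the end of \cite{GJO}.

\begin{corollary}
If $S$ is a maximal order and $P$ is a minimal prime ideal of $S$,
then $P\cap N$ is $G$-invariant.
\end{corollary}
\begin{proof}
As $S$ has a prime ideal, $S\neq G$, and so $X\neq\emptyset$. For each
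orbit $O$, the set $P_{O}=\{s\in S\mid w_{O}(s)>0\}$ is a proper
nonempty ideal of $S$. It is prime by Proposition~\ref{gauss}, applied
to elements of $S$. Fix $p\in P$. If $g\in(\prod_{O}P_{O})^{k}$, then
$w_{O}(p^{-1}g)\geq w_{O}(p^{-1})+k/m$ for every $O$. For large $k$,
Proposition~\ref{halfspaces} thus gives
$(\prod_{O}P_{O})^{k}\subseteq pS\subseteq P$. Hence $P$ contains some
$P_{O}$, and $P=P_{O}$ by minimality. Therefore
$$P\cap N=\{n\in N\mid u(n)\geq 0\mbox{ for all }u\in X,\
u(n)>0\mbox{ for all }u\in O\},$$
and this set is $G$-invariant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{and} D.F. Anderson, Graded Krull domains, Comm. Algebra 7
(1979), 79--106.

\bibitem{brown} K.A. Brown, Height one primes of polycyclic group
rings, J. London Math. Soc. (2) 32 (1985), 426--438; corrigendum and
addendum, ibid. 38 (1988), 421--422.

\bibitem{BH} W. Bruns and J. Herzog, Cohen--Macaulay Rings, Cambridge
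University Press, 1993.

\bibitem{cham} M. Chamarie, Anneaux de Krull non commutatifs,
J. Algebra 72 (1981), 210--222.

\bibitem{cho} L.G. Chouinard II, Krull semigroups and divisor class
groups, Canad. J. Math. 33 (1981), 1459--1468.

\bibitem{con} I.G. Connell, On the group ring, Canad. J. Math. 15
(1963), 650--685.

\bibitem{PI} I. Goffa, E. Jespers and J. Okni\'nski, Primes of height
one and a class of Noetherian finitely presented algebras,
arXiv:math/0609786.

\bibitem{GJO} I. Goffa, E. Jespers and J. Okni\'nski, Semigroup
algebras of submonoids of polycyclic-by-finite groups and maximal
orders, arXiv:0710.3674.

\bibitem{poly} E. Jespers and J. Okni\'nski, Submonoids of
polycyclic-by-finite groups and their algebras, Algebr. Represent.
Theory 4 (2001), 133--153.

\bibitem{max} E. Jespers and J. Okni\'nski, Semigroup algebras and
Noetherian maximal orders, J. Algebra 238 (2001), 590--622.

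\bibitem{noeth} E. Jespers and J. Okni\'nski, Noetherian semigroup
algebras, Bull. London Math. Soc. 38 (2006), 421--428.

\bibitem{book} E. Jespers and J. Okni\'nski, Noetherian Semigroup
Algebras, Algebra and Applications 7, Springer, 2007.

\bibitem{RZ} L. Rigal and P. Zadunaisky, Twisted semigroup algebras,
arXiv:1406.2985.

\bibitem{rob} D.J.S. Robinson, A Course in the Theory of Groups, second
edition, Springer, 1996.

\end{thebibliography}

\end{document}
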